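# Isotropic Thresholded Quantum Sensing with Exponentially Small Dark Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct passive spin sensors that ignore a classical vector field $\mathbf b(t)$ below a chosen threshold $b_{\rm th}$ and coherently integrate its excess above that threshold. The response is exactly invariant under rotations of the field, and the signal need not have zero mean. For slow signals, $n$ spins suppress the weak-field phase to order $|\mathbf b|^L$ with $L=\Theta(2^n/n^{3/2})$, whereas the Kitaev trimer sensor has a quadratic phase. For pulses of fixed duration, with no adiabatic assumption, we obtain a sensor whose Fisher information above threshold is of order $n^2$ and whose dark-count probability, at any fixed margin below threshold, is at most $e^{-cn}$. Both scalings are optimal up to constants, even among sensors with ancillas and adaptive control.

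---

*Introduction.* A Ramsey sensor stores a signal in the relative phase of two states, and entangling $n$ spins can raise the Fisher information of the readout from order $n$ to the Heisenberg limit, of order $n^2$ [1,2]. The same gain applies to unwanted backgrounds. A detector of rare events should therefore amplify strong fields while remaining blind to weak ones.

Huerta Alderete *et al.* [3] proposed such a device, the quantum mousetrap, based on a frustrated Kitaev trimer. Their analysis uses the adiabatic approximation and zero-mean signals, and they find numerically that the response is approximately omnidirectional. Along a cardinal axis, their phase is

$$
\chi_{\rm trimer}=\int\Big[\Big(1+\tfrac1{\sqrt3}\Big)b-\tfrac{2}{3\sqrt3}\,b^2+O(b^3)\Big]dt. \tag{1}
$$

For a zero-mean pulse of amplitude $\epsilon$, this phase is quadratic in $\epsilon$ down to zero amplitude. With $m$ entangled trimers, the click probability $\sin^2(m\chi_{\rm trimer})$ reaches one at $\epsilon\sim m^{-1/2}$. The threshold thus disappears as the Heisenberg gain grows.

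Puig *et al.* [4] later used a singlet of two large spins to cancel a common background passively. Their response to a weak local signal is quadratic in its amplitude. Threshold decisions can also be programmed by quantum signal processing [5–7], where a control sequence queries a fixed scalar parameter many times. Isotropic magnetometry has recently been demonstrated in diamond [8].

Here, we show that a time-independent Hamiltonian can combine a sharp, size-independent threshold with exact isotropy and Heisenberg scaling, for an unknown waveform. To our knowledge, no earlier sensor does so. The threshold comes from the edge states of a Su–Schrieffer–Heeger (SSH) chain [9]. Their splitting is well known and has been pulsed to transfer quantum states [10], and such edge states have been used for parameter estimation [11]. Our first new ingredient is a mechanism by which a Zeeman field of any direction supplies every second bond of the chain. The second is a gate that makes dark counts exponentially rare without dephasing the interferometer.

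*The isotropic thresholded rectifier.* As in Ref. [3], we consider $n$ spins in a uniform field, in dimensionless units:

$$
H(t)=H_0+\mathbf b(t)\cdot\boldsymbol\sigma,\qquad \boldsymbol\sigma=\sum_{i=1}^n(X_i,Y_i,Z_i). \tag{2}
$$

The field does not act on the label that distinguishes multiplets of equal total spin [12]. We use this label to store field-blind registers (Supplemental Material, Sec. A).

The rectifier consists of a spin $\mathbf S$ of size $N/2$ that feels the field, a blind spin $\mathbf I$ of the same size, and a blind counter with states $|0\rangle,\dots,|L-1\rangle$, where $L\ge4$ is even. With $\mathbf F=\mathbf S+\mathbf I$, its Hamiltonian is

$$
H_{\rm rect}=J\sum_{r=1}^{L-1}B_r+\Lambda\,\mathbf F^2(\mathbf F^2-2)+2\,\mathbf b\cdot\mathbf S, \tag{3}
$$

$$
B_r=\big(|r\rangle\langle r-1|+{\rm h.c.}\big)\otimes
\begin{cases}\mathbf F^2/2,& r\text{ odd},\\ 1-\mathbf F^2/2,& r\text{ even}.\end{cases}
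$$

We set $J=\mu b_{\rm th}$ with $\mu=\sqrt{N(N+2)/3}$. The $\Lambda$ term confines the spins to their singlet $|\mathsf s\rangle$ and triplet. It vanishes identically for $N=1$.

The sensor starts in $|0\rangle|\mathsf s\rangle$. It *clicks* if the counter is finally found at $r\ge L/2$, and we write $P$ for the probability of a click.

Odd steps of the counter require a triplet and even steps require a singlet. Only the field converts one into the other, so the counter advances one step per field-induced flip, like the escapement of a clock. For every field direction, the accessible singlet and triplet states form a chain with alternating bonds $\mu|\mathbf b|$ and $\mu b_{\rm th}$. Its two central levels are $\pm\mu E_L(|\mathbf b|)$, where

$$
E_L(b)\le b_{\rm th}\Big(\frac b{b_{\rm th}}\Big)^{L},\qquad
0\le E_L(b)-(b-b_{\rm th})_+\le\frac{\pi b_{\rm th}}{2L+1}, \tag{4}
$$

and $(y)_+=\max(y,0)$. The initial state is an equal superposition of these two levels at zero field. Its Ramsey phase is

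$$
\chi=\mu\int E_L(|\mathbf b(t)|)\,dt. \tag{5}
$$

At finite speed, nonadiabatic transitions could still carry the counter across its midpoint. The gate blocks them. It consists of $M$ trimers, each restricted to its total-spin-$\frac12$ sector, which is one sensing spin-$\frac12$ together with one blind qubit. Let $\mathbf F_j$ be the sum of these two spins in trimer $j$, and let $K=\sum_j\mathbf F_j^2/2$ count the triplets. Each trimer starts in its $F_j=0$ state. We add $\omega K$ to the Hamiltonian and replace the middle bond by

$$
B_{L/2}\;\longrightarrow\;B_{L/2}\,\Theta, \tag{6}
$$

where $\Theta$ projects onto $K\ge qM$. The constants $\omega$ and $q$ are chosen so that the gate opens somewhat below $b_{\rm th}$. There, both edge states have exponentially little weight on the middle bond, so the gate acquires almost no information about them.

*Results.* Fix a duration $T$ and a bound $v$. A *pulse* is a twice continuously differentiable map $\mathbf b:[0,T]\to\mathbb R^3$ with $\mathbf b(0)=\mathbf b(T)=0$ and $|\ddot{\mathbf b}|\le v$. Its mean is unrestricted. A pulse has a *fixed axis* if it stays on one line through the origin, which is the case studied in Ref. [3]. It is *admissible* if it has a fixed axis, or if it has arbitrary polarization and $|\mathbf b|\le\frac32b_{\rm th}$.

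We begin in the adiabatic setting of Ref. [3], with $N=1$ and no gate. Let $\mathrm{Cat}_k$ denote the $k$th Catalan number.

**Theorem 1.** *Let $n\ge7$ be odd and let $L=2\lfloor \mathrm{Cat}_{(n+1)/2}/4\rfloor=\Theta(2^n/n^{3/2})$. There are an $n$-spin Hamiltonian $H_0$ with $\|H_0\|=b_{\rm th}$ and two fixed orthonormal states $|\pm\rangle$ with the following property. For every fixed-axis pulse, in any direction, the slowed signal $\mathbf b(t/\tau)$ maps $|\pm\rangle$ to $e^{\pm i\chi}|\pm\rangle$ with error $O(L^6/\tau)$. Here $\chi$ is the phase (5) of the slowed signal with $\mu=1$, and $E_L$ satisfies (4).*

For example, nine spins, the number in three Kitaev trimers, give $L=20$. The phase rate at $2b_{\rm th}$ then exceeds that at $b_{\rm th}/2$ by a factor of more than $10^6$, where a quadratic law gives 16.

Because $|\pm\rangle$ do not depend on the axis, the state $(|+\rangle^{\otimes m}+|-\rangle^{\otimes m})/\sqrt2$ has adiabatic survival probability $\cos^2(m\chi)$ in every direction. The exponential growth of $L$ is also the best possible kind: no nonconstant transition frequency of (2) is flat beyond order $4^n$ (Sec. F).

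Our main result uses the gate and holds for the exact dynamics, without slowing the signal.

**Theorem 2.** *Fix $T$, $v$, $0<b_0<b_{\rm th}$ and $0<\eta<1$. There is a constant $c>0$ such that, for all large $n$, one Hamiltonian $H_0$, one initial state and one binary measurement have the following properties.*

*(i) Isotropy. For every pulse and every rotation $\mathcal R$, $P[\mathcal R\mathbf b]=P[\mathbf b]$.*

*(ii) Dark counts. For every pulse with $\max_t|\mathbf b(t)|\le b_0$, we have $P\le e^{-cn}$.*

*(iii) Rectification. Uniformly over admissible pulses,*

$$
P=\sin^2\chi+O(n^{-1/7}),\qquad
\frac{\chi}{\mu}=\int_0^T\big(|\mathbf b(t)|-b_{\rm th}\big)_+dt+O(n^{-1/7}), \tag{7}
$$

*where $\chi$ is given by (5) and $\mu\ge(1-\eta)n/\sqrt3$.*

*(iv) Heisenberg scaling. Suppose $\mathbf b=\epsilon\mathbf u$ is admissible for all $\epsilon$ in an open interval of positive amplitudes, and fix $\epsilon$ in that interval. Whenever $|\sin2\chi|\ge\frac12$, the Fisher information of the binary outcome obeys*

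$$
\mathcal F_\epsilon=\frac{(\partial_\epsilon P)^2}{P(1-P)}\ge\frac43(1-\eta)^2n^2\Big(\int_{|\mathbf b|>b_{\rm th}}|\mathbf u|\,dt\Big)^2-o(n^2). \tag{8}
$$

The condition in (iv) covers two thirds of each fringe in $\chi$. Neither (ii) nor (iv) can be improved in its dependence on $n$, even if the axis and shape of the pulse are known.

**Theorem 3.** *Consider any protocol in which $n$ spins couple to $\mathbf b=\epsilon\mathbf u(t)$ as in (2), with arbitrary ancillas, control and adaptive measurements. Let $A=\int_0^T|\mathbf u|\,dt$. Then $\mathcal F_\epsilon\le4n^2A^2$. If $P\le\delta$ for all $|\epsilon|\le b_0$, and $P\ge\frac12$ at some $\epsilon=b_2>b_0$, then*

$$
\ln\frac1\delta\le\Big(1+\frac{b_2}{b_0}\Big)\big[\pi nA(b_2-b_0)+2\big]. \tag{9}
$$

The first bound is the usual Heisenberg limit. The second is a continuous-time counterpart of the small-error bound for phase estimation [13].

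To compare with Theorem 2, normalize $\max_t|\mathbf u|=1$. By (7), our phase sweeps a range of order $n$ across any fixed interval of admissible amplitudes above $b_{\rm th}$. Hence $P\ge\frac12$ somewhere in that interval, and (9) applies. The smallest achievable dark-count probability is therefore $e^{-\Theta(n)}$, and a passive, isotropic sensor attains it.

*Discussion.* The mousetrap threshold can be made sharp, independent of sensor size and exactly spherical, while Heisenberg scaling is retained. For a pulse whose area lies mostly above threshold and for small $\eta$, Eq. (8) is within a factor of about three of the limit for a field of known direction and shape. The output is a coherent qubit state, so it can be passed to a quantum processor in place of being measured.

These gains require more elaborate interactions than the trimer's. If field-insensitive qubits are available for $\mathbf I$ and for a unary counter, every term of (3) acts on at most four qubits. The compact encoding into uniformly coupled spins and the projector $\Theta$ are many-body, and the couplings in Theorem 2 grow polynomially with $n$. Without the gate, parts (i), (iii) and (iv) still hold. We have not treated decoherence, and we have not optimized $c$ or the exponent $1/7$. Whether two-body interactions can achieve (ii) and (iii) together remains open.

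---

# Supplemental Material

Section A embeds the sensor in uniformly coupled spins and reduces it to a chain. Section B gives the adiabatic estimate used throughout. Section C analyzes the spectrum and proves Theorem 1. Sections D and E complete the proof of Theorem 2, and Sec. F proves the limits that apply to all sensors. Constants denoted $C$, and those implicit in $O(\cdot)$, may depend on $T,v,b_0,b_{\rm th},\eta$, but not on $n$ or $L$. Every pulse satisfies $|\dot{\mathbf b}|\le vT$ and $|\mathbf b|\le vT^2$.

## A. Standard Form of the Sensor Hamiltonian

*Embedding.* The total-spin-$j$ sector of a set of spins is a spin $j$ tensored with a multiplicity space, and $\boldsymbol\sigma$ acts on it as $2\mathbf S\otimes1$. We place the blind registers in a subspace of the multiplicity space and extend $H_0$ by zero outside the encoded space. The encoded space is then invariant under (2).

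For odd $n$, spin $\frac12$ has multiplicity $\mathrm{Cat}_{(n+1)/2}$. For $n=3$ this is the blind qubit of a gate trimer. In Theorem 1 it holds the $2L$ states of $\mathbf I$ and the counter.

For Theorem 2 we take

$$
N=\lceil(1-\eta)n\rceil,\qquad M=\lfloor\eta n/4\rfloor,\qquad L=2\lceil n^{1/7}\rceil,\qquad\Lambda=n^3. \tag{A1}
$$

The spin $\mathbf S$ is the symmetric subspace of $N$ spins. The $(N+1)L$ blind states fit in the singlet space of $2k$ further spins with $k=O(\log n)$, since that space has dimension $\mathrm{Cat}_k\ge2^{k-1}$. For large $n$ we have $N+3M+2k\le n$. Any remaining spins are left uncoupled.

*Isotropy.* Rotations generated by $\mathbf F+\sum_j\mathbf F_j$ commute with $H_0$ and with the measurement, and they fix the initial state. They rotate $\mathbf b$ in the Zeeman term. This proves Theorem 2(i).

*Reduction to a chain.* Each value $F=0,\dots,N$ occurs once in the space of $\mathbf S$ and $\mathbf I$. In the singlet, the reduced state of $\mathbf S$ is maximally mixed, so $\langle\mathsf s|4S_aS_{a'}|\mathsf s\rangle=\mu^2\delta_{aa'}$. Hence

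$$
|\mathsf t_a\rangle=2S_a|\mathsf s\rangle/\mu,\qquad a=x,y,z,
$$

is an orthonormal basis of the $F=1$ multiplet.

Exchanging $\mathbf S$ and $\mathbf I$ acts as a sign on each multiplet and reverses $\mathbf S-\mathbf I$. Therefore $2\mathbf S=\mathbf F+(\mathbf S-\mathbf I)$ has the same matrix elements as $\mathbf F$ within a multiplet.

Call $F\le1$ the *working space*, and let $h(\mathbf b)$ be the compression of the ungated Hamiltonian (3) to it. Write $\mathbf b=|\mathbf b|\hat{\mathbf b}$ and $|\mathsf t\rangle=\sum_a\hat b_a|\mathsf t_a\rangle$, so that $\hat{\mathbf b}\cdot\mathbf F|\mathsf t\rangle=0$. The compressed Zeeman term couples $|\mathsf s\rangle$ to $|\mathsf t\rangle$ with strength $\mu|\mathbf b|$. It shifts the two transverse triplet states by $\pm|\mathbf b|$. Since $\mu\ge1$, its norm is $\mu|\mathbf b|$.

Define

$$
(\alpha_r,\beta_r)=\begin{cases}(|r\rangle|\mathsf s\rangle,\ |r\rangle|\mathsf t\rangle),&r\text{ even},\\ (|r\rangle|\mathsf t\rangle,\ |r\rangle|\mathsf s\rangle),&r\text{ odd}.\end{cases}
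$$

With $x=|\mathbf b|/b_{\rm th}$ and $\beta_{-1}=\alpha_L=0$, we have

$$
h\,\alpha_r=J(x\beta_r+\beta_{r-1}),\qquad h\,\beta_r=J(x\alpha_r+\alpha_{r+1}). \tag{A2}
$$

This is an SSH chain with $2L$ sites. Its span depends only on the axis of $\mathbf b$. The transverse triplets feel only the odd bonds, so their energies are $\pm J\pm|\mathbf b|$, with independent signs.

Since $L$ is even, the counter reflection $r\mapsto L-1-r$ commutes with $h(\mathbf b)$ for all $\mathbf b$. It reverses the chain. The kernel of $h(0)$ is spanned by

$$
|\pm\rangle=\tfrac1{\sqrt2}\big(|0\rangle\pm|L-1\rangle\big)|\mathsf s\rangle,
$$

with one state in each reflection sector. All other eigenvalues of $h(0)$ are $\pm J$.

## B. An Adiabatic Estimate

We repeatedly use Duhamel's inequality. If $U(t)$ is the propagator of $H(t)$ and $\xi(t)$ is a continuously differentiable vector, then

$$
\|U(t)\xi(0)-\xi(t)\|\le\int_0^t\|(i\partial_{t'}-H)\xi\|\,dt'. \tag{B1}
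$$

The next lemma is a standard form of the adiabatic theorem [14]. We prove it because we need the correction term explicitly.

**Lemma 1.** *Let $h(t)$ be Hermitian and twice continuously differentiable. Let $\lambda(t)$ be a simple eigenvalue at distance at least $\gamma$ from the rest of the spectrum, with unit eigenvector $\phi$ satisfying $\langle\phi|\dot\phi\rangle=0$. Let $R$ be the inverse of $h-\lambda$ on $\phi^\perp$, with $R\phi=0$. Put*

$$
w=-iR^2\dot h\phi,\qquad \xi=e^{-i\int_0^t\lambda}(\phi+w).
$$

*Then*

$$
\|w\|\le\frac{\|\dot h\|}{\gamma^2},\qquad
\|(i\partial_t-h)\xi\|\le\frac{\|\ddot h\|}{\gamma^2}+\frac{9\|\dot h\|^2}{\gamma^3}. \tag{B2}
$$

*Proof.* Differentiating $h\phi=\lambda\phi$ gives $\dot\phi=-R\dot h\phi$. Thus $(h-\lambda)w=i\dot\phi$, and

$$
(i\partial_t-h)\xi=ie^{-i\int_0^t\lambda}\,\dot w.
$$

Let $\Pi=|\phi\rangle\langle\phi|$. Differentiating $R(h-\lambda)=1-\Pi$ and $R\Pi=0$ gives

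$$
\dot R=-R(\dot h-\dot\lambda)R-\dot\Pi R-R\dot\Pi.
$$

Since $|\dot\lambda|\le\|\dot h\|$ and $\|\dot\Pi\|=\|\dot\phi\|\le\|\dot h\|/\gamma$, we get $\|\dot R\|\le4\|\dot h\|/\gamma^2$. The product rule applied to $w$ gives (B2). ∎

## C. Computing the Spectrum and the Accumulated Phase

By (A2), the chain energies are $\pm J\nu_k$, where $\nu_1\le\dots\le\nu_L$ are the singular values of the $L\times L$ matrix

$$
D=x+\Sigma,\qquad(\Sigma y)_r=y_{r+1},\quad y_L=0.
$$

We define $E_L(b)=b_{\rm th}\,\nu_1(b/b_{\rm th})$.

**Lemma 2.**

*(a) For all $x\ge0$, $\nu_1\le x^L$ and $0\le\nu_1-(x-1)_+\le\pi/(2L+1)$.*

*(b) The level $-J\nu_1$ is even under reflection and $+J\nu_1$ is odd. Each lies at least $J/L^2$ from every other chain level of its own parity. Also, $\nu_2\ge|1-x|$.*

*(c) We have $0\le\nu_1'\le1$ and $|\nu_1''|\le2L^2$. For each $x>1$, $\nu_1'(x)\to1$ as $L\to\infty$.*

*Proof.* (a) The vector $y_r=(-x)^r$ has $\|y\|\ge1$ and $\|Dy\|=x^L$, which gives the first bound.

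Since $\|\Sigma\|=1$, we have $\nu_1\ge(x-1)_+$. By Weyl's inequality, $\nu_1$ is 1-Lipschitz in $x$. It is also nondecreasing. Indeed, after conjugation by ${\rm diag}((-1)^r)$, the inverse of $D$ is $\sum_kx^{-k-1}\Sigma^k$, whose entries are nonnegative and nonincreasing in $x$.

At $x=1$ the chain is uniform, and $\nu_1(1)=2\sin\frac{\pi}{4L+2}\le\frac{\pi}{2L+1}$. Monotonicity for $x\le1$ and the Lipschitz bound for $x\ge1$ give $\nu_1\le(x-1)_++\nu_1(1)$.

(b) The case $x=0$ was described in Sec. A. For $x>0$ the chain is a reflection-symmetric tridiagonal matrix with positive bonds. By the Sturm oscillation theorem, its levels are simple and alternate in parity, with the highest one even. Since $L$ is even, $+J\nu_1$ is odd, and its nearest odd neighbors are $-J\nu_2$ and $+J\nu_3$. The even spectrum is the negative of the odd one.

Deleting the row and column $r=0$ of $D^{\mathsf T}D$ leaves a tridiagonal Toeplitz matrix with eigenvalues

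$$
\kappa_k=1+x^2-2x\cos(k\pi/L),\qquad k=1,\dots,L-1.
$$

Cauchy interlacing gives $\nu_k^2\le\kappa_k\le\nu_{k+1}^2$. Consequently $\nu_2\ge|1-x|$, and $\nu_1+\nu_2\ge\sin(\pi/L)\ge2/L$.

For $x\ge\frac14$, we use $\nu_k\le1+x$ to obtain

$$
\nu_3-\nu_1\ge\frac{\kappa_2-\kappa_1}{2(1+x)}
=\frac{2x}{1+x}\sin\frac{3\pi}{2L}\sin\frac{\pi}{2L}
\ge\frac{6x}{(1+x)L^2}\ge\frac1{L^2}.
$$

For $x\le\frac14$, we have $\nu_3-\nu_1\ge1-x-x^L\ge\frac12$.

(c) The bound on $\nu_1'$ follows from the proof of (a). The bound on $\nu_1''$ follows from the second-order perturbation formula within one parity sector and the gap in (b). Finally,

$$
\nu_1^2-x^2=\min_{y\in\mathbb R^L,\ \|y\|=1}\big(2x\,y^{\mathsf T}\Sigma y+\|\Sigma y\|^2\big)
$$

is concave in $x$. By (a), it converges to $1-2x$ for $x>1$. Derivatives of concave functions converge wherever the limit is differentiable, so $2\nu_1\nu_1'-2x\to-2$. Since $\nu_1\to x-1$, this gives $\nu_1'\to1$. ∎

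Part (a) is Eq. (4).

*Gap along a pulse.* For a fixed-axis pulse, we restrict $h$ to the chain, which is invariant. For the other admissible pulses, $x\le\frac32$, and the transverse levels are separated from $\pm J\nu_1$ by at least

$$
J\Big(\frac12-\frac{\pi}{2L+1}-\frac3{2\mu}\Big).
$$

With the parameters (A1) and large $n$, this exceeds $J/L^2$. In both cases, the level $\lambda_\pm=\mp\mu E_L$ has gap $\gamma=J/L^2$ in the sector of $|\pm\rangle$. This includes the point $\mathbf b=0$, because the two degenerate states there lie in different sectors.

*Geometric phase.* The eigenvectors $\phi_\pm(\mathbf b)$ can be taken real in the fixed basis $\{|r\rangle|\mathsf s\rangle,|r\rangle|\mathsf t_a\rangle\}$. The field ranges over a line or a ball, and both are simply connected. We may therefore choose $\phi_\pm$ real, smooth and single-valued, with $\phi_\pm(0)=|\pm\rangle$. Then $\langle\phi_\pm|\dot\phi_\pm\rangle=0$, and no geometric phase arises.

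We now apply Lemma 1 with $\|\dot h\|\le\mu|\dot{\mathbf b}|$ and $\|\ddot h\|\le\mu|\ddot{\mathbf b}|$. It yields vectors $\xi_\pm$ with

$$
\|w_\pm\|\le CL^4/\mu,\qquad\|(i\partial_t-h)\xi_\pm\|\le CL^6/\mu. \tag{C1}
$$

*Proof of Theorem 1.* For $N=1$, the working space is the whole encoded space, $\mu=1$, and $\|H_0\|=J=b_{\rm th}$. Slowing the pulse by a factor $\tau$ divides the first bound in (C1) by $\tau$ and the second by $\tau^2$. The duration becomes $\tau T$. Inequality (B1) then gives $|\pm\rangle\mapsto e^{\pm i\chi}|\pm\rangle$ with error $O(L^6/\tau)$. ∎

## D. Suppressing Dark Counts with a Trimer Gate

An isolated gate trimer has Hamiltonian $\omega\mathbf F_j^2/2+2\mathbf b\cdot\mathbf S_j$. By Sec. A with $N=1$, its levels are

$$
\omega/2\pm\sqrt{\omega^2/4+|\mathbf b|^2},\qquad\omega\pm|\mathbf b|.
$$

The ground state is $\cos\vartheta|\mathsf s\rangle-\sin\vartheta|\mathsf t\rangle$ with $\tan2\vartheta=2|\mathbf b|/\omega$, and its gap exceeds $\omega/2$.

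Let $p(t)$ be the exact triplet probability of this trimer. For $\omega\ge1$, Lemma 1 and (B1) give $|\sqrt{p}-\sin\vartheta|\le C/\omega^2$ at all times. Also $\sin\vartheta=|\mathbf b|/\omega+O(\omega^{-3})$. Put $\Delta=b_{\rm th}-b_0$. We can therefore fix $\omega>b_{\rm th}$, independently of $n$, so that every pulse satisfies

$$
\big|\,\omega\sqrt{p(t)}-|\mathbf b(t)|\,\big|\le\Delta/8\qquad\text{for all }t. \tag{D1}
$$

Set $\sqrt q=(b_0+\Delta/4)/\omega$ and $b_1=b_0+\Delta/2$.

Let $\Gamma(t)$ be the exact product state of $M$ isolated trimers. In this state, $K$ is binomial with parameter $p(t)$. The Chernoff–Hoeffding inequality [15] bounds $\Pr(K\ge qM)$ for $p<q$, and $\Pr(K\le qM)$ for $p>q$, by $e^{-M\,{\rm KL}(q\|p)}$. The binary relative entropy obeys ${\rm KL}(q\|p)\ge(\sqrt q-\sqrt p)^2$. With $c_0=\Delta^2/(64\omega^2)$, Eq. (D1) gives

$$
\|\Theta\,\Gamma(t)\|^2\le e^{-c_0M}\qquad\text{if }|\mathbf b(t)|\le b_0, \tag{D2}
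$$

$$
\|(1-\Theta)\Gamma(t)\|^2\le e^{-c_0M}\qquad\text{if }|\mathbf b(t)|\ge b_1. \tag{D3}
$$

*Proof of Theorem 2(ii).* Take for $\xi(t)$ the exact evolution of the initial state with the middle bond deleted. It is the product of a rectifier state and $\Gamma(t)$, and it has no support on $r\ge L/2$.

Under the full Hamiltonian, its residual in (B1) is $J\|B_{L/2}\Theta\,\xi\|$. We have $J\le Nb_{\rm th}$ and $\|B_{L/2}\|\le N^2$. By (D2),

$$
P\le(N^3b_{\rm th}T)^2e^{-c_0M}.
$$

For any $c<c_0\eta/4$ and large $n$, this is at most $e^{-cn}$. ∎

## E. Finite-Time Response and the Heisenberg Limit

We first show that the vectors $\xi_\pm$ avoid the middle bond whenever the gate may be closed. The argument uses the exponential weights of Combes and Thomas [16].

**Lemma 3.** *There is a constant $\theta>0$ such that, for large $n$, $\|B_{L/2}\,\xi_\pm(t)\|\le Ce^{-\theta L/2}$ whenever $|\mathbf b(t)|\le b_1$.*

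*Proof.* Let $x_1=b_1/b_{\rm th}<1$ and $d=J(1-x_1)/4$. For large $L$, Lemma 2(a) gives $|\lambda_\pm|\le d$. By Lemma 2(b) and the transverse energies in Sec. A, all other eigenvalues of $h$ have modulus at least $4d$. Hence $\|(h-z)^{-1}\|\le1/d$ on the circle $|z|=2d$.

Define

$$
W=\sum_re^{\theta\min(r,L-1-r)}|r\rangle\langle r|,\qquad e^\theta=1+\frac{1-x_1}8.
$$

This operator commutes with the reflection and with the Zeeman term, and it fixes $|\pm\rangle$. In the working space, the counter bonds join disjoint pairs of states, so

$$
\|WhW^{-1}-h\|\le J(e^\theta-1)=d/2.
$$

A Neumann series then gives $\|W(h-z)^{-1}W^{-1}\|\le2/d$ on the circle.

Within one parity sector, the eigenprojector and reduced resolvent are

$$
\Pi=-\oint\frac{dz}{2\pi i}(h-z)^{-1},\qquad
R=\oint\frac{dz}{2\pi i}\frac{(h-z)^{-1}}{z-\lambda_\pm}.
$$

Thus $\|W\Pi W^{-1}\|\le4$ and $\|WRW^{-1}\|\le4/d$.

In the same sector, $h(0)^2=J^2(1-|\pm\rangle\langle\pm|)$. Therefore

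$$
J\sqrt{1-|\langle\pm|\phi_\pm\rangle|^2}=\|h(0)\phi_\pm\|\le d+Jx_1=\frac{1+3x_1}{4}\,J,
$$

so $|\langle\pm|\phi_\pm\rangle|$ is bounded below by a positive constant. It follows that

$$
W\phi_\pm=\frac{W\Pi W^{-1}|\pm\rangle}{\langle\phi_\pm|\pm\rangle},\qquad
Ww_\pm=-i(WRW^{-1})^2\,\dot h\,W\phi_\pm
$$

have norms at most $C$ and $C/\mu$, respectively. Finally, $\|B_{L/2}W^{-1}\|=e^{-\theta(L/2-1)}$ on the working space. ∎

*Proof of Theorem 2(iii).* Compressed to $F\le1$, the gated Hamiltonian is

$$
H_{\rm w}=h+H_{\rm gate}-JB_{L/2}(1-\Theta),
$$

where $H_{\rm gate}$ generates $\Gamma(t)$. By (C1), the trial state $\xi_\pm\otimes\Gamma$ has residual at most

$$
CL^6/\mu+J\,\|B_{L/2}\xi_\pm\|\,\|(1-\Theta)\Gamma\|.
$$

We use Lemma 3 when $|\mathbf b|\le b_1$ and (D3) otherwise. The second term is then at most $Cn(e^{-\theta L/2}+e^{-c_0M/2})$. With the parameters (A1), the whole residual is $O(n^{-1/7})$.

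By (B1) and linearity, evolution under $H_{\rm w}$ maps the initial state to

$$
\big(\cos\chi\,|0\rangle+i\sin\chi\,|L-1\rangle\big)|\mathsf s\rangle\otimes\Gamma(T), \tag{E1}
$$

up to a vector of norm $O(n^{-1/7})$.

It remains to control leakage from the working space. Write the full Hamiltonian as $H=\Lambda Q+H_1$ with $Q=\mathbf F^2(\mathbf F^2-2)$. Let $\psi(t)$ be the solution under $H_{\rm w}$. Only $2\mathbf b\cdot\mathbf S$ changes $F$, and it does so by at most one. Hence $g=(H_1-H_{\rm w})\psi$ is the $F=2$ component of $2\mathbf b\cdot\mathbf S\,\psi$, and $Qg=24g$.

Put $y=-g/(24\Lambda)$, which vanishes at $t=0$ and $t=T$. Then

$$
(i\partial_t-H)(\psi+y)=i\dot y-H_1y.
$$

On vectors with $F\le2$, the operator $H_1$ has norm $O(n)$. Thus $\|g\|=O(n)$ and $\|\dot g\|=O(n^2)$, and the residual is $O(n^2/\Lambda)=O(1/n)$. By (B1), Eq. (E1) also describes the exact evolution to accuracy $O(n^{-1/7})$.

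Measuring the counter gives the first formula in (7). The second follows from (4). Finally, $\mu\ge N/\sqrt3\ge(1-\eta)n/\sqrt3$. ∎

*Proof of Theorem 2(iv).* Here constants may also depend on $\mathbf u$ and the amplitude interval. Primes on $P$, $\chi$ and $\rho$ denote derivatives in $\epsilon$.

Let $\Psi(\epsilon)$ be the exact final state and $A=\int|\mathbf u|\,dt$. Differentiating the time-ordered exponential gives

$$
\|\partial_\epsilon^k\Psi\|\le(nA)^k. \tag{E2}
$$

Hence $|P''|\le4n^2A^2$. Lemma 2(c) gives $|\chi'|\le\mu A$ and $|\chi''|\le C\mu L^2$. The remainder $\rho=P-\sin^2\chi$ therefore satisfies $|\rho|\le Cn^{-1/7}$ and $|\rho''|\le Cn^2$ throughout the interval.

Taylor's theorem with step $\ell=n^{-15/14}$ yields

$$
|\rho'|\le\frac{2\sup|\rho|}{\ell}+\frac\ell2\sup|\rho''|=O(n^{13/14}).
$$

Thus $P'=\chi'\sin2\chi+o(n)$ and $P(1-P)=\frac14\sin^22\chi+o(1)$. When $|\sin2\chi|\ge\frac12$, these give

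$$
\mathcal F_\epsilon=4\chi'^2+o(n^2).
$$

By Lemma 2(c) and Fatou's lemma,

$$
\frac{\chi'}\mu=\int_0^T\nu_1'\Big(\frac{\epsilon|\mathbf u|}{b_{\rm th}}\Big)|\mathbf u|\,dt\ \ge\ \int_{|\mathbf b|>b_{\rm th}}|\mathbf u|\,dt-o(1).
$$

This proves (8). ∎

Setting $\Theta=1$ in these proofs gives (iii) and (iv) for the sensor without a gate.

## F. Limits on Arbitrary Thresholded Sensors

*Proof of Theorem 3.* Purify the protocol and defer all measurements to the end. The final state $\Psi(\epsilon)$ then satisfies (E2), so $\mathcal F_\epsilon\le4\|\partial_\epsilon\Psi\|^2\le4n^2A^2$.

The Dyson series extends $\Psi$ to an entire function of a complex amplitude $z$. The anti-Hermitian part of the Hamiltonian has norm at most $n|\mathbf u(t)|\,|{\rm Im}\,z|$. Gronwall's inequality gives $\|\Psi(z)\|\le e^{nA|{\rm Im}\,z|}$.

Let $\Phi$ be the normalized projection of $\Psi(b_2)$ onto the click subspace, and put $f(z)=\langle\Phi|\Psi(z)\rangle$. Then $|f(b_2)|^2\ge\frac12$, while $|f|\le\sqrt\delta$ on $[-b_0,b_0]$. Since $f$ is entire and nonzero, $\delta>0$. We may assume $\delta\le1$.

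The function $f(z)e^{inAz}$ is bounded by one in the upper half-plane, and $f(z)e^{-inAz}$ is bounded by one in the lower half-plane. The two-constants theorem [17], applied in each half-plane, gives

$$
\ln|f(z)|\le nA|{\rm Im}\,z|-\frac{\Omega(z)}2\ln\frac1\delta,\qquad
\Omega(z)=\frac1\pi\int_{-b_0}^{b_0}\frac{|{\rm Im}\,z|}{|z-s|^2}\,ds. \tag{F1}
$$

We average (F1) over the circle with center $b_2$ and radius $a=b_2-b_0$. The mean of $|{\rm Im}\,z|$ is $2a/\pi$. Writing $y=b_2-s$, the mean of $\Omega$ is

$$
\frac1{\pi^2}\int_a^{b_0+b_2}\!dy\int_0^\pi\frac{a\sin\varphi\,d\varphi}{y^2+a^2+2ay\cos\varphi}
=\frac1{\pi^2}\int_a^{b_0+b_2}\frac{dy}y\ln\frac{y+a}{y-a}
\ge\frac{4b_0}{\pi^2(b_0+b_2)},
$$

where we used $\ln\frac{y+a}{y-a}\ge2a/y$.

Since $\ln|f|$ is subharmonic, its mean on the circle is at least $\ln|f(b_2)|\ge-\frac12\ln2$. Rearranging gives

$$
\ln\frac1\delta\le\Big(1+\frac{b_2}{b_0}\Big)\Big(\pi nAa+\frac{\pi^2}4\ln2\Big),
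$$

which implies (9). ∎

*Maximal order of flatness.* Fix an axis. The eigenvalues $\lambda_j(b)$ of (2) can be labeled so that they are analytic in the signed amplitude $b$. Consider a nonconstant transition frequency $\lambda_j-\lambda_k$, and let $e_0$ be its value at $b=0$.

The function $\lambda_j-\lambda_k-e_0$ is an eigenvalue branch of $H\otimes1-1\otimes H-e_0$, a matrix of dimension $4^n$ that is affine in $b$. The product of all branches of this matrix that are not identically zero is, up to sign, a coefficient of its characteristic polynomial. It is therefore a nonzero polynomial in $b$ of degree at most $4^n$. Each factor is analytic at $b=0$, so none can vanish there to order greater than $4^n$. This is the bound quoted after Theorem 1.
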